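# A nonsymmetric very-well-poised extension of the Lascoux–Warnaar skew Cauchy identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct nonsymmetric rational functions $W_u(x;a,b)$. At $b=0$ they are the Knop–Sahi polynomials, and at $a=0$ they symmetrise to the Lascoux–Warnaar functions $\mathsf R_\lambda(X;b)$. We prove a two-alphabet ${}_6\phi_5$ summation and a skew Cauchy identity for them. The main theorem of Lascoux and Warnaar is the symmetrised $a=0$ case of the latter. We also prove extra vanishing, principal specialisation formulas, and an explicit $R$-matrix formula for the dual functions.

## 1. Introduction

We work over $\mathbb F=\mathbb Q(q,t)$, and all infinite sums and products are formal power series. Write $(z)_\infty=(z;q)_\infty$ and $(z)_\lambda=\prod_{(i,j)\in\lambda}(1-zq^{j-1}t^{1-i})$. Several arguments denote a product. Put

$$\varphi(z)=\frac{(cz,\gamma dz)_\infty}{(dz,\gamma cz)_\infty}.$$

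After renaming parameters, the main theorem of Lascoux and Warnaar [LW, Theorem 5.1] is

$$\sum_\lambda\frac{(\gamma)_\lambda}{(\gamma)_\nu}\mathsf Q_{\lambda/\nu}\Big[\frac{d-c}{1-t}\Big]\mathsf R_{\lambda/\mu}(X;\gamma c)=\prod_{x\in X}\varphi(x)\sum_\lambda\frac{(\gamma)_\mu}{(\gamma)_\lambda}\mathsf Q_{\mu/\lambda}\Big[\frac{d-c}{1-t}\Big]\mathsf R_{\nu/\lambda}(X;\gamma d).\tag{1}$$

The case $\mu=\nu=0$ is their $\mathfrak{sl}_n$ $q$-Gauss sum.

**Previous results.** The strongest related results that I know are the following.

- Olshanski [O] proved a two-alphabet Cauchy identity pairing symmetric interpolation polynomials with rational functions.
- Rains proved a terminating elliptic skew Cauchy identity [R2], and generalised the elliptic Cauchy sum to a formal interpolation kernel [R3]. Degenerations of his interpolation functions are studied in [BR]. This theory concerns symmetric functions.
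- In the nonsymmetric theory there are the Cauchy identity of Mimachi and Noumi [MN], the generating functions of Baker and Forrester [BF], the binomial and duality formulas of [S2, SS], and the $\mathfrak{gl}_n$ $q$-Gauss sum of Lascoux, Rains and Warnaar [LRW]. These concern polynomials and are not very-well-poised.

**What is new.** We extend (1) in two directions at once. Partitions are replaced by compositions, and a new parameter $a$ raises the identity from the level of the $q$-Gauss sum to that of Rogers' ${}_6\phi_5$ sum. This is Theorem 2. It follows from a summation with two free alphabets, Theorem 1. The known results arise as follows.

| Specialisation | Known result |
|---|---|
| Theorem 2, $a=0$, symmetrised | identity (1) |
| Theorem 2, $\gamma=0$, $m=0$ | $\mathfrak{gl}_n$ $q$-Gauss sum [LRW] |
| Theorem 1, $a=0$, $\gamma=t^n$, symmetrised | Olshanski's identity |
| Corollary 5, $a=c=0$ | expansion of the Mimachi–Noumi kernel |
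| Theorem 1, $n=1$ | Rogers' nonterminating ${}_6\phi_5$ sum |

To my knowledge the functions $W_u$, Theorems 1–3 and Corollary 5 are new. I expect their symmetrisations, including Corollary 4, to be obtainable also as degenerations of Rains' theory. The claim of novelty therefore concerns the nonsymmetric statements. No elliptic results are used.

## 2. Definitions and results

Let $x=(x_1,\dots,x_n)$ and $\Gamma(x)=\prod_i(x_i)_\infty$. For $u\in\mathbb N^n$, let $u^+$ be its decreasing rearrangement. Put $(z)_u=(z)_{u^+}$ and

$$\tau_u=\prod_{(i,j)\in u^+}(-q^{j-1}t^{1-i}),\qquad \bar u_i=q^{u_i}t^{\#\{j<i:\,u_j<u_i\}+\#\{j>i:\,u_j\le u_i\}}.$$

Let $\delta=\bar0=(t^{n-1},\dots,t,1)$.

A polynomial of degree $\le r$ is determined by arbitrarily prescribed values at the points $\bar v$ with $|v|\le r$ [K, S1]. In the normalisation of [LRW], the Knop–Sahi polynomial $M_u$ is the polynomial of degree $|u|$ such that

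$$M_u(\bar u)=\tau_ut^{(n-1)|u|},\qquad M_u(\bar v)=0\quad(|v|\le|u|,\ v\ne u).$$

Its top component $E_u$ is a nonsymmetric Macdonald polynomial. Put $e_u=E_u(\delta)$, which is nonzero, and $M_u(x;a)=a^{|u|}M_u(x/a)$.

Let $s_i$ exchange $x_i$ and $x_{i+1}$, and put

$$T_i=t+\frac{tx_{i+1}-x_i}{x_{i+1}-x_i}(s_i-1),\qquad (\pi f)(x)=f(x_n/q,x_1,\dots,x_{n-1}).$$

By Lemma 7 below, there is a unique linear map $\rho_b$ from polynomials to rational functions with

$$\rho_b1=1,\qquad \rho_bT_i=T_i\rho_b,\qquad \rho_b\,x_1\pi^{-1}=\frac{x_1}{1-bx_1}\,\pi^{-1}\rho_b.\tag{2}$$

Put $R_u(x;b)=\rho_bE_u$. Let $\mathcal R_r$ be the $\mathbb F(a,b)$-span of the $R_u$ with $|u|\le r$. We call $a\bar v$ a *node of size* $|v|$.

**Definition.** Let $|u|=r$.

- $W_u(x;a,b)$ is the unique element of $R_u+\mathcal R_{r-1}$ that vanishes at all nodes of size $<r$.
- $\widetilde W_u(x;a,b)$ is the unique element of $\mathcal R_r$ that agrees with $M_u(x;a)$ at all nodes of size $\le r$.

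Lemma 8 shows that these exist, and that both reduce to $M_u(x;a)$ at $b=0$ and to $R_u(x;b)$ at $a=0$. For $n=1$ both are multiples of $\prod_{j=0}^{u-1}(x-aq^j)/(1-bq^jx)$.

Finally, put

$$K_\gamma(x,y)=\sum_u\frac{(\gamma)_u}{e_u}E_u(x)E_u(y),\qquad h_u(c)=\frac{(\gamma,\gamma act^{n-1})_u}{(act^{n-1})_u}.$$

**Theorem 1 (two-alphabet summation).** In $\mathbb F[\gamma][[a,c,x,y]]$,

$$\sum_{u\in\mathbb N^n}\frac{h_u(c)}{e_u}\,W_u(x;a,\gamma c)\,\widetilde W_u(y;c,\gamma a)=K_\gamma(x,y)\,\frac{\Gamma(cx)\,\Gamma(ay)\,\Gamma(\gamma ac\delta)}{\Gamma(\gamma cx)\,\Gamma(\gamma ay)\,\Gamma(ac\delta)}.\tag{3}$$

In any number of variables, define coefficients $Q_{u/v}$ and $\mathcal Q_{u/v}$ by

$$\frac{\widetilde W_u(y;c,\gamma a)}{e_u}=\sum_{|v|\le|u|}Q_{u/v}\frac{\widetilde W_v(y;d,\gamma a)}{e_v},\qquad \mathcal Q_{u/v}=\frac{h_u(c)}{h_v(d)}\,Q_{u/v}.$$

Both are zero if $|v|>|u|$. For $n=k+m$, split $x=(x',x'')$ into its first $k$ and last $m$ variables. Define skew functions by

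$$W_u(x;a,b)=\sum_{v\in\mathbb N^m}W_{u/v}(x';a,b)\,W_v(x'';a,b).$$

**Theorem 2 (skew Cauchy identity).** For $w\in\mathbb N^n$ and $v\in\mathbb N^m$,

$$\sum_{u\in\mathbb N^n}\mathcal Q_{u/w}\,W_{u/v}(x';a,\gamma c)=\prod_{i=1}^k\frac{\varphi(x_i)}{\varphi(at^{n-i})}\sum_{u\in\mathbb N^m}\mathcal Q_{v/u}\,W_{w/u}(x';a,\gamma d).\tag{4}$$

The next theorem expresses $\widetilde W$ explicitly through $W$, so that (3) involves only one family. Following [R1], put $2\lambda^2=(2\lambda_1,2\lambda_1,2\lambda_2,2\lambda_2,\dots)$ and

$$C^+_\lambda(z)=\prod_{(i,j)\in\lambda}(1-zq^{\lambda_i+j-1}t^{2-i-\lambda'_j}).$$

Also put

$$\omega_\lambda(B)=\frac{(B)_{2\lambda^2}}{(Bt^{-n})_\lambda\,C_\lambda^+(B/t)},\qquad S_i(z)=(1-z)T_i+1-t.$$

For a vector $\xi$, let $z_{ij}=ab\,q^{-1}t^{1-n}\xi_i\xi_j$ and define

$$g_i=T_i\cdots T_{n-1}\,S_{n-1}(z_{in})\cdots S_i(z_{i,i+1}),\qquad \Theta(\xi)=\frac{g_{n-1}\cdots g_1}{t^{\binom n2}\prod_{i<j}(1-tz_{ij})}.$$

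**Theorem 3.** Let $\lambda=u^+$ and $B=abt^{n-1}$.

(a) Both $W_u$ and $\widetilde W_u$ lie in the span of the $R_v$ with $v^+\subseteq\lambda$. Both vanish at $a\bar v$ unless $v^+\supseteq\lambda$.

(b) The principal specialisations are

$$W_u(z\delta;a,b)=\frac{e_u}{C_\lambda^+(B/q)}\frac{z^{|u|}(a/z)_\lambda}{(bzt^{n-1})_\lambda},\qquad \widetilde W_u(z\delta;a,b)=\frac{e_u\,\omega_\lambda(B)}{(B)_\lambda}\frac{z^{|u|}(a/z)_\lambda}{(bzt^{n-1})_\lambda}.$$

(c) The two families are related by

$$\widetilde W_u=\frac{\omega_\lambda(B)\,C^+_\lambda(B/q)}{(B)_\lambda}\;\Theta(\bar u)\,W_u.$$

The operator $\Theta$ fixes symmetric functions, so it does not appear in the symmetric theory.

Write $W_\lambda^+=\sum_{u^+=\lambda}W_u$, and similarly $\widetilde W^+_\lambda$, $R^+_\lambda$, $E^+_\lambda$ and $e^+_\lambda$.

**Corollary 4 (${}_6\phi_5$ sum).** With $B=abt^{n-1}$,

$$\sum_{l(\lambda)\le n}\omega_\lambda(B)\frac{(\beta,\gamma)_\lambda}{(B/\beta,B/\gamma)_\lambda}\Big(\frac b{\beta\gamma}\Big)^{|\lambda|}W^+_\lambda(x;a,b)=\prod_{i=1}^n\frac{(bx_i/\beta,\ bx_i/\gamma,\ Bt^{1-i},\ Bt^{1-i}/\beta\gamma)_\infty}{(bx_i,\ bx_i/\beta\gamma,\ Bt^{1-i}/\beta,\ Bt^{1-i}/\gamma)_\infty}.$$

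At $a=0$ this is the $\mathfrak{sl}_n$ $q$-Gauss sum.

**Corollary 5 (Cauchy identity).** Let $\gamma=qt^n$, and let $w_0$ be the longest permutation. Then (3) remains true if $\widetilde W_u$ is replaced by $t^{-\binom n2}T_{w_0}\widetilde W_u$ and $K_\gamma$ is replaced by

$$\Pi(x,y)=\prod_{i,j=1}^n\frac{(tx_iy_j)_\infty}{(x_iy_j)_\infty}\cdot\frac{\prod_{i+j\le n}(1-x_iy_j)}{\prod_{i+j\le n+1}(1-tx_iy_j)}.$$

## 3. Quoted facts

The $T_i$ satisfy the braid relations and $tT_i^{-1}=T_i+1-t$. Consequently the Yang–Baxter equation holds:

$$S_i(z)S_{i+1}(zw)S_i(w)=S_{i+1}(w)S_i(zw)S_{i+1}(z).\tag{5}$$

The operator $T_i$ commutes with multiplication by $s_i$-invariant functions. We have $T_if=tf$ if and only if $s_if=f$, and always $(T_if)(z\delta)=tf(z\delta)$.

Put

$$\sigma=t^{1-n}T_{n-1}\cdots T_1,\qquad \sigma'=t^{n-1}T_{n-1}^{-1}\cdots T_1^{-1}.$$

Each $X\in\{\pi,\sigma,\sigma'\}$ satisfies $XT_i=T_{i-1}X$ for $2\le i\le n-1$. The Cherednik operators $Y_i$ satisfy

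$$\pi=t^{n-1}\sigma Y_1^{-1}=Y_n^{-1}\sigma',\qquad T_iY_{i+1}T_i=tY_i,\qquad T_ix_{i+1}T_i=tx_i.\tag{6}$$

Also, $Y_i$ commutes with $T_j$ for $i\ne j,j+1$.

We use the following results of Cherednik, Knop, Macdonald, Sahi and Lascoux–Rains–Warnaar. They are stated in the normalisation of [LRW, §§3, 4, 6], except that our operators act from the left. Put ${u\brack v}=M_v(\bar u)/M_v(\bar v)$.

**(F1)** We have $Y_iE_u=\bar u_iE_u$, and $x_n\pi E_u$ is a multiple of $E_{(u_2,\dots,u_n,u_1+1)}$. The polynomial $S_i(\bar u_{i+1}/\bar u_i)E_u$ is a nonzero multiple of $E_{s_iu}$ if $u_i\ne u_{i+1}$, and is zero otherwise. Thus $V_\lambda=\operatorname{span}\{E_u:u^+=\lambda\}$ is stable under $\pi$ and is a cyclic module for the $T_i$.

**(F2)** $E^+_\lambda$ is the Macdonald polynomial $\mathsf P_\lambda=t^{n(\lambda)}P_\lambda/c'_\lambda$ of [LW]. Hence $e_\lambda^+=t^{2n(\lambda)}(t^n)_\lambda/(c_\lambda c'_\lambda)$, and $e^+_\lambda/(t^n)_\lambda$ does not depend on the number of variables.

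**(F3)** ${u\brack v}=0$ unless $v^+\subseteq u^+$. Moreover $M_u(z\delta)=z^{|u|}(1/z)_ue_u$.

**(F4)** $E_u(y)/e_u=\sum_v{u\brack v}c^{|u|-|v|}M_v(y;c)/e_v$.

**(F5)** We have

$$\frac{(\gamma)_u}{(\gamma)_w}{u\brack w}=\sum_v\gamma^{|v|-|w|}\frac{\tau_v}{\tau_w}{u\brack v}{v\brack w}.$$

To obtain (F5) in this form, equate the two expressions in [LRW, Proposition 6.4] at $(a,b)=(\gamma,0)$:

$$\gamma^{|u|-|w|}{u\brack w}=\sum_v\frac{\tau_w(\gamma)_v}{\tau_v(\gamma)_w}{u\brack v}_{1/q,1/t}{v\brack w}.$$

Then apply the inversion $\sum_v(\tau_v/\tau_u){u\brack v}{v\brack w}_{1/q,1/t}=\delta_{uw}$ of [LRW, §4].

## 4. Construction of the functions

Let $\tau$ be the operator $E_u\mapsto\tau_uE_u$. It commutes with $T_i$ and $\pi$. We have $\tau_{(u_2,\dots,u_n,u_1+1)}=-t^{1-n}\bar u_1\tau_u$, so (F1) gives $\tau x_n\pi\tau^{-1}=-t^{1-n}x_n\pi Y_1$. By (6),

$$\tau x_n\tau^{-1}=-x_n\sigma\pi^{-1}=-t^{1-n}\sigma'x_1\pi^{-1}.\tag{7}$$

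The next lemma is due to Baker and Forrester [BF, §3.6]. We prove it in our normalisation.

**Lemma 6.** $\Gamma(x)^{-1}E_v=\sum_u{u\brack v}E_u$.

*Proof.* Fix $i$ and write $x_iE_v=\sum_wp_{wv}E_w$. The polynomial $(x_i-\bar v_i)M_v$ has degree $|v|+1$ and vanishes at every $\bar u$ with $|u|\le|v|$. It therefore equals $\sum_wp_{wv}M_w$. Evaluation at an arbitrary $\bar u$ shows that $G_{uv}={u\brack v}$ satisfies

$$(\bar u_i-\bar v_i)G_{uv}=t^{n-1}\sum_wG_{uw}\frac{\tau_w}{\tau_v}p_{wv}.$$

By induction on $|u|-|v|$, these recursions determine $G$ from its entries with $|u|\le|v|$.

On the other hand, (6) and (7) give

$$\Gamma(x)Y_n\Gamma(x)^{-1}=\sigma'(1-x_1)\pi^{-1}=Y_n+t^{n-1}\tau x_n\tau^{-1}.$$

By (6), the outer equality also holds with $Y_i,x_i$ in place of $Y_n,x_n$. So the matrix of $\Gamma(x)^{-1}$ satisfies the same recursions. It has the same entries for $|u|\le|v|$. ∎

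**Lemma 7.** The map $\rho_b$ exists and is unique. The functions $R_u$ are rational, with denominators that are products of factors $1-bq^jx_i$. They satisfy $R_u(x;0)=E_u$, $R_u(ax;b)=a^{|u|}R_u(x;ab)$ and $R_\lambda^+=\mathsf R_\lambda$. Moreover,

$$K_\gamma(x,y)\frac{\Gamma(cx)}{\Gamma(\gamma cx)}=\sum_v\frac{(\gamma)_v}{e_v}R_v(x;\gamma c)\,M_v(y;c).\tag{8}$$

*Proof.* On power series, define

$$G=\tau\,\Gamma(bx)^{-1}\tau^{-1},\qquad \rho_b=\Gamma(bx)^{-1}G.$$

Homogeneity and the value at $b=0$ are clear. Lemma 6 and (F5) give

$$\sum_u\frac{(\gamma)_u}{(\gamma)_w}c^{|u|-|w|}{u\brack w}E_u(x)=\frac{\Gamma(\gamma cx)}{\Gamma(cx)}R_w(x;\gamma c).\tag{9}$$

Taking $w=0$ and $\gamma=1$ shows that $\rho_b1=1$. Combining (9) with (F4) gives (8).

By Lemma 6 and (F2), $\sum_{w^+=\mu}{u\brack w}$ is the symmetric binomial coefficient of $u^+$ and $\mu$. Summing (9) over $w^+=\mu$ and comparing with [LW, (5.5)] gives $R^+_\mu=\mathsf R_\mu$.

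The operator $G$ commutes with the $T_i$ and with $\tau x_n\tau^{-1}$. By (7) it commutes with $x_1\pi^{-1}$. Conjugating by $\Gamma(bx)$ proves (2).

By (6) and (7), each $\tau x_i\tau^{-1}$ is a multiple of a word in $x_1\pi^{-1}$ and the $T_j^{\pm1}$. Such words, applied to $1$, therefore span all polynomials. So (2) determines $\rho_b$. It also proves the assertion on denominators, since a symmetric common denominator commutes with the $T_j$. ∎

We need one more relation. Since $\Gamma(bx)^{-1}\pi\Gamma(bx)=(1-bx_n/q)\pi$, equation (7) gives $G\pi G^{-1}=\pi+(b/q)x_n\sigma$. Hence

$$\rho_b\pi=\big((1-bx_n/q)\pi+(b/q)x_n\sigma\big)\rho_b.\tag{10}$$

**Lemma 8.**

(i) An element of $\mathcal R_r$ is determined by arbitrarily prescribed values at the nodes of size $\le r$. So $W_u$ and $\widetilde W_u$ exist. Both reduce to $M_u(x;a)$ at $b=0$ and to $R_u(x;b)$ at $a=0$.

(ii) Each family is a topological basis of $\mathbb F[[a,b,x]]$ over $\mathbb F[[a,b]]$.

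(iii) The linear maps $\mathsf W:E_u\mapsto W_u$ and $\widetilde{\mathsf W}:E_u\mapsto\widetilde W_u$ commute with the $T_i$.

*Proof.* Let $\mathcal O\subset\mathbb F(s)$ be the ring of functions regular at $s=0$. The matrix $(R_u(\bar v;s))_{|u|,|v|\le r}$ is invertible over $\mathcal O$, because its value $(E_u(\bar v))$ at $s=0$ is invertible. By homogeneity, each of $W_u$ and $\widetilde W_u$ exists uniquely and has the form

$$\sum_{|v|\le|u|}k_{uv}(ab)\,a^{|u|-|v|}R_v(x;b),\qquad k_{uv}\in\mathcal O.\tag{11}$$

Here $k_{uv}(0)$ is the coefficient of $E_v$ in $M_u$. This proves (i), and shows that $(k_{uv})$ is invertible over $\mathcal O$.

The series (11) has order at least $|u|$ and is congruent to $E_u$ modulo $(a,b)$. A continuous linear endomorphism that is the identity modulo $(a,b)$ is invertible. This proves (ii).

If $v_i\ne v_{i+1}$, then $s_i\bar v=\overline{s_iv}$. Otherwise $\bar v_i=t\bar v_{i+1}$, and the reflection term of $T_i$ vanishes at $a\bar v$. Thus $T_i$ preserves vanishing at all nodes of a given size.

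For $f$ homogeneous of degree $r$, the function $\mathsf Wf$ is the unique element of $\rho_bf+\mathcal R_{r-1}$ vanishing at the nodes of size $<r$. So $\mathsf W$ commutes with $T_i$. Taking $b=0$, so does the map $E_u\mapsto M_u(x;a)$. The definition of $\widetilde W_u$ now gives the same for $\widetilde{\mathsf W}$. ∎

## 5. Proofs of Theorems 1 and 2

*Proof of Theorem 1.* Let $\mathcal K(x,y)$ be the right side of (3). It is invariant under $(x,a)\leftrightarrow(y,c)$. By Lemma 8(ii) there is a unique expansion

$$\mathcal K(x,y)=\sum_uf_u(x)\,\widetilde W_u(y;c,\gamma a).\tag{12}$$

Since $\Gamma(z\delta)/\Gamma(z\bar w)=(zt^{n-1})_w$, equation (8) gives

$$\mathcal K(x,c\bar w)=\frac{(\gamma act^{n-1})_w}{(act^{n-1})_w}\sum_{|v|\le|w|}\frac{(\gamma)_v}{e_v}\,c^{|v|}M_v(\bar w)\,R_v(x;\gamma c).\tag{13}$$

Put $y=c\bar w$ in (12). Only the terms with $|u|<|w|$ or $u=w$ survive, and $\widetilde W_w$ takes the nonzero value $c^{|w|}M_w(\bar w)$. Compare with (13) and use induction on $|w|$. Over the fraction field of $\mathbb F[\gamma][[a,c]]$, we get

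$$f_w\in\frac{h_w(c)}{e_w}R_w(x;\gamma c)+\operatorname{span}\{R_v(x;\gamma c):|v|<|w|\}.$$

Now apply the symmetry of $\mathcal K$ to (13). It shows that $\mathcal K(a\bar v,y)$ is a combination of the $R_w(y;\gamma a)$ with $|w|\le|v|$. Inverting (11), it is a combination of the $\widetilde W_w(y;c,\gamma a)$ with $|w|\le|v|$. By uniqueness of such expansions, $f_w(a\bar v)=0$ whenever $|v|<|w|$.

These two properties characterise $f_w$ as $(h_w(c)/e_w)\,W_w(x;a,\gamma c)$. ∎

*Proof of Theorem 2.* Write (3) once with $c$ and once with $d$ in its place. The ratio of the two right sides is $\prod_{i=1}^n\varphi(x_i)/\varphi(at^{n-i})$. Comparing coefficients of $\widetilde W_w(y;d,\gamma a)$ gives the Pieri formula

$$\sum_u\mathcal Q_{u/w}\,W_u(x;a,\gamma c)=W_w(x;a,\gamma d)\prod_{i=1}^n\frac{\varphi(x_i)}{\varphi(at^{n-i})}.\tag{14}$$

On the right, expand $W_w=\sum_{u\in\mathbb N^m}W_{w/u}(x')W_u(x'')$. Apply (14) in $m$ variables to $W_u(x'';a,\gamma d)$ times the factors with $i>k$. The coefficient of $W_v(x'';a,\gamma c)$ in the resulting identity is (4). ∎

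**Recovering (1).** Put $a=0$. Then $Q_{u/w}$ does not depend on $\gamma$, and $\mathcal Q_{u/w}=Q_{u/w}(\gamma)_u/(\gamma)_w$. At $\gamma=0$, equation (14) reads

$$\sum_uQ_{u/w}E_u=E_w\,\Gamma(cx)/\Gamma(dx).$$

Summing over $w^+=\nu$ and using the Pieri formula for $\mathsf P_\nu$ in [LW, §2] gives

$$\sum_{w^+=\nu}Q_{u/w}=\mathsf Q_{u^+/\nu}\Big[\frac{d-c}{1-t}\Big].$$

The branching rule for $\mathsf R_\lambda$ gives $\sum_{u^+=\lambda}W_{u/v}(x';0,b)=\mathsf R_{\lambda/v^+}(x';b)$. Take $m\ge l(\mu),l(\nu)$ and $v=\mu$, and sum (4) over $w^+=\nu$. The result is (1) with $X=x'$.

## 6. Proof of Theorem 3

### Step 1. Supports

Regard $a$, $b$, $\gamma$ as independent, and put $c=b/\gamma$. Consider matrices indexed by the compositions of size $\le r$. Let $\mathcal I$ be the algebra of matrices whose $(w,v)$ entry vanishes unless $v^+\subseteq w^+$.

Let $P_{uv}$ be the coefficient of $R_v$ in $W_u$, and let $J_{wu}=\widetilde W_u(\bar w;1,ab)$. Both matrices are invertible and independent of $\gamma$. Put

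$$D_\gamma=\operatorname{diag}\Big(\frac{(\gamma,B)_u\,(b/\gamma)^{|u|}}{(B/\gamma)_u\,e_u}\Big).$$

By Theorem 1, $(JD_\gamma P)_{wv}$ is the coefficient of $R_v$ in $\mathcal K(x,c\bar w)$. So $JD_\gamma P\in\mathcal I$, by (13) and (F3). For a second indeterminate $\gamma'$ we obtain

$$P^{-1}D_{\gamma'}^{-1}D_\gamma P=(JD_{\gamma'}P)^{-1}(JD_\gamma P)\in\mathcal I.$$

The $u$th entry of $D_{\gamma'}^{-1}D_\gamma$ depends only on $u^+$. Its zeros in $\gamma$ determine $u^+$. Let $1_\lambda$ be the coordinate projection onto $\{u:u^+=\lambda\}$. Then $P^{-1}1_\lambda P$ is a spectral projection of the matrix above. It is a polynomial in that matrix, and so lies in $\mathcal I$.

Both $P$ and $P^{-1}$ restrict to the identity on compositions of equal size. Hence $1_\lambda P=1_\lambda P^{-1}1_\lambda P\in\mathcal I$. Therefore $P\in\mathcal I$, and then $J\in\mathcal I$.

This proves the first assertion of (a) for $W_u$ and the second for $\widetilde W_u$.

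### Step 2. A $q$-difference operator

Put $A=ab/q$ and

$$\mathcal L=\Big(1-\frac a{x_n}\Big)\Big(1-\frac{bx_n}q\Big)\pi+\frac a{x_n}\sigma'+\frac{bx_n}q\sigma,$$

$$L=\pi+A\sigma\pi^{-1}\sigma',\qquad \widetilde L=\pi+A\sigma'\pi^{-1}\sigma.$$

We claim that

$$\mathcal L\mathsf W=\mathsf WL,\qquad \mathcal L\widetilde{\mathsf W}=\widetilde{\mathsf W}\widetilde L.\tag{15}$$

Let $f$ be homogeneous of degree $r$. At $x_{i+1}=0$, the operator $tT_i^{-1}$ acts as $s_i$. So $\sigma'f$ and $\pi f$ agree at $x_n=0$, and $(\sigma'-\pi)f=x_np$ for a polynomial $p$ of degree $r-1$.

Apply (10) to $\pi^{-1}x_np=qx_1\pi^{-1}p$ and use (2). This gives

$$\rho_b(x_np)=x_n\,\rho_b\big(p+(b/q)\sigma\pi^{-1}x_np\big).$$

Using (10) again,

$$\mathcal L\rho_bf=\rho_b(\pi+A\sigma)f+\frac a{x_n}\rho_b(x_np)=\rho_b(Lf+ap).\tag{16}$$

In particular, $\mathcal L$ preserves each $\mathcal R_r$.

Now let $F$ be a function vanishing at all nodes of size $<r$. If $v_n=0$, then $\bar v_n=1$. Otherwise $(\bar v_n/q,\bar v_1,\dots,\bar v_{n-1})=\bar w$ for $w=(v_n-1,v_1,\dots,v_{n-1})$. So the first term of $\mathcal LF$ vanishes at all nodes of size $\le r$. The other two terms vanish at all nodes of size $<r$. With (16), this proves the first identity in (15).

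On the nodes of size $\le r$, the functions $x_n^{\pm1}\widetilde{\mathsf W}f$ and $a^{\pm1}\widetilde{\mathsf W}Y_n^{\pm1}f$ agree, as one sees by taking $f=E_u$. Thus $\mathcal L\widetilde{\mathsf W}f$ agrees there with

$$\widetilde{\mathsf W}(Y_n^{-1}\sigma'+AY_n\sigma)f=\widetilde{\mathsf W}\widetilde Lf.$$

Both functions lie in $\mathcal R_r$, so they are equal. This proves (15).

The $W_u$ with $|u|=r$ and the $\widetilde W_u$ with $|u|=r$ are two bases of the same space, namely the elements of $\mathcal R_r$ vanishing at all nodes of size $<r$. So $\widetilde{\mathsf W}=\mathsf WN$ for an invertible degree-preserving operator $N$, defined over $\mathbb F(A)$ by (11). It satisfies

$$NT_i=T_iN,\qquad N\widetilde L=LN.\tag{17}$$

### Step 3. Solving (17)

We show that $N':E_u\mapsto\Theta(\bar u)E_u$ also satisfies (17). The ordered product $\Theta$ is modelled on Cherednik's factorised scattering on a half-line [C].

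*The first relation.* Put $\zeta=\xi_{i+1}/\xi_i$. We claim that

$$\Theta(s_i\xi)\,S_i(\zeta)=S_i(\zeta)\,\Theta(\xi).\tag{18}$$

The denominator of $\Theta$ is symmetric in $\xi$. We move $S_i(\zeta)$ leftwards through the numerator.

For $k<i$, equation (5) gives

$$S_i(z_{ki})S_{i-1}(z_{k,i+1})S_i(\zeta)=S_{i-1}(\zeta)S_i(z_{k,i+1})S_{i-1}(z_{ki}).$$

Since $T_k\cdots T_{n-1}T_{i-1}=T_iT_k\cdots T_{n-1}$, we get $g_k(s_i\xi)S_i(\zeta)=S_i(\zeta)g_k(\xi)$.

Next put $g_n=1$ and

$$U=(T_{i+1}\cdots T_{n-1})(T_i\cdots T_{n-1})=(T_i\cdots T_{n-1})(T_i\cdots T_{n-2}).$$

Then $UT_{n-1}=T_iU$. The braid relations give

$$g_{i+1}g_i=U\prod_{j=n,n-1,\dots,i+2}\big[S_{j-2}(z_{i+1,j})S_{j-1}(z_{ij})\big]\cdot S_i(z_{i,i+1}).$$

Evaluate this at $s_i\xi$ and multiply on the right by $S_i(\zeta)$. This factor commutes with $S_i(z_{i,i+1})$. By (5) it passes through each bracket, restoring that bracket's original arguments and raising its own index by one. It reaches $U$ as $S_{n-1}(\zeta)$ and emerges as $S_i(\zeta)$.

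The $g_k$ with $k>i+1$ commute with $S_i(\zeta)$ and do not involve $\xi_i$ or $\xi_{i+1}$. This proves (18).

Take $\xi=\bar u$. By (18) and (F1), $N'S_i(\zeta)E_u=S_i(\zeta)N'E_u$. Since $\zeta\ne1$, the operator $N'$ commutes with $T_i$.

*The second relation.* Let $\xi=\bar u$ and $\eta=t^{n-1}/(A\xi_1)$, so that $z_{1j}=\xi_j/\eta$. By (6),

$$\widetilde LE_u=(A\eta\sigma+\eta^{-1}\sigma')E_u.$$

So we must show that $H=L-A\eta\sigma-\eta^{-1}\sigma'$ annihilates $\Theta(\xi)E_u$.

We have $HT_i=T_{i-1}H$ for $i\ge2$, and $g_2,\dots,g_{n-1}$ involve only these $T_i$. It therefore suffices to prove $Hg_1E_u=0$. Put

$$F_1=E_u,\qquad F_{i+1}=S_i(\xi_{i+1}/\eta)F_i.$$

Then $g_1E_u=t^{n-1}\sigma'^{-1}F_n$. By (6),

$$H\sigma'^{-1}=(Y_n^{-1}-\eta^{-1})+A\sigma\sigma'^{-1}(Y_n-\eta).$$

We have $Y_{i+1}F_i=\xi_{i+1}F_i$. Using $Y_{i+1}T_i=tT_i^{-1}Y_i$ and $S_i(z)=(1-z)tT_i^{-1}+z(1-t)$, we find

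$$(Y_{i+1}-\eta)F_{i+1}=(1-\xi_{i+1}/\eta)\,tT_i^{-1}(Y_i-\eta)F_i,$$

$$(Y_{i+1}^{-1}-\eta^{-1})F_{i+1}=(1-\xi_{i+1}/\eta)\,T_i(Y_i^{-1}-\eta^{-1})F_i.$$

Iterating these gives

$$H\sigma'^{-1}F_n=\prod_{j=2}^n(1-\xi_j/\eta)\cdot\big[t^{n-1}(\xi_1^{-1}-\eta^{-1})+A(\xi_1-\eta)\big]\sigma E_u.$$

The bracket is zero because $A\xi_1\eta=t^{n-1}$.

*Uniqueness.* At $A=0$ we have $N'=1$, so $N'$ is invertible. The operator $N'^{-1}N$ commutes with the $T_i$ and with $\widetilde L$. Consider the commutant of these operators on homogeneous polynomials of degree $r$.

At $A=0$, its elements commute with $\pi$ and hence with all $Y_i$. They are therefore diagonal in the $E_u$, and by (F1) they are scalar on each $V_\lambda$.

Over $\mathbb F(A)$ the commutant has no larger dimension, because specialisation cannot increase the rank of its defining linear equations. It still contains the projections onto the $V_\lambda$, so it is spanned by them. Thus

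$$\widetilde W_u=\nu_\lambda\,\Theta(\bar u)W_u\qquad(u^+=\lambda)\tag{19}$$

for some nonzero scalars $\nu_\lambda$.

In particular, $N$ preserves each $V_\lambda$. With Step 1, this completes (a). It also shows that the symmetric functions $W^+_\lambda$ and $\widetilde W^+_\lambda$ are proportional.

### Step 4. Principal specialisations

Since $V_\lambda$ is cyclic, every functional $\ell$ on it with $\ell T_i=t\ell$ for all $i$ is a multiple of evaluation at $\delta$. Hence $W_u(z\delta)/e_u$ and $\widetilde W_u(z\delta)/e_u$ depend only on $\lambda$. It suffices to treat $W^+_\lambda$ and $\widetilde W^+_\lambda$.

By (a) and symmetry, $W^+_\lambda$ is a combination of the $\mathsf R_\mu$ with $\mu\subseteq\lambda$. By [LW, Proposition 4.4] and homogeneity,

$$\mathsf R_\mu(z\delta;b)=z^{|\mu|}e^+_\mu/(bzt^{n-1})_\mu.$$

So $(bzt^{n-1})_\lambda W^+_\lambda(z\delta)$ is a polynomial in $z$ of degree at most $|\lambda|$.

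Expand $W^+_\lambda(x;1,s)$ in powers of $s$. Each coefficient is a polynomial vanishing at all $\bar v$ with $v^+\not\supseteq\lambda$. By (F3) and induction on $|v|$, it involves only those $M_v$ with $v^+\supseteq\lambda$. By (F3) again, its value at $z\delta$ is divisible by $z^{|\lambda|}(1/z)_\lambda$. By homogeneity,

$$W^+_\lambda(z\delta;a,b)=\kappa_\lambda(B)\,e^+_\lambda\,\frac{z^{|\lambda|}(a/z)_\lambda}{(bzt^{n-1})_\lambda}.\tag{20}$$

The same holds for $\widetilde W^+_\lambda$, with a constant $\tilde\kappa_\lambda(B)$. Both constants equal $1$ at $B=0$. We must prove

$$\kappa_\lambda(B)=\frac1{C^+_\lambda(B/q)},\qquad \tilde\kappa_\lambda(B)=\frac{\omega_\lambda(B)}{(B)_\lambda}.\tag{21}$$

We use induction on $n+|\lambda|$, by the two usual reductions for interpolation functions (compare [R1]). The case $\lambda=0$ is trivial.

*Case $\lambda_n>0$.* Put $\mu=\lambda-(1^n)$ and $\Phi=\prod_i(x_i-a)/(1-bx_i)$. Write $\prod_i(x_i-a)\,\mathsf P_\nu=\sum_\alpha p_{\alpha\nu}\mathsf P_\alpha$. The Pieri formula [LW, Corollary 5.2], with its four parameters equal to $(q/a,b,1/a,bq)$, gives

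$$\Phi\,\mathsf R_\nu(x;bq)=\sum_\alpha\frac{(ab)_\alpha}{(ab)_\nu}\,p_{\alpha\nu}\,\mathsf R_\alpha(x;b).$$

The unique term of largest size has $\alpha=\nu+(1^n)$.

The function $\Phi\,W^+_\mu(x;aq,bq)$ vanishes at every node $a\bar v$ of size $<|\lambda|$. Indeed, either $v$ has a zero part and $\Phi$ vanishes, or $a\bar v=aq\,\overline{v-(1^n)}$. So this function is proportional to both $W_\lambda^+$ and $\widetilde W^+_\lambda$. Compare leading terms for the first, and values at $a\bar\lambda$ for the second. Up to nonzero factors in $\mathbb F$,

$$W^+_\lambda=\frac{(ab)_\mu}{(ab)_\lambda}\,\Phi\,W^+_\mu(x;aq,bq),\qquad \widetilde W^+_\lambda=\prod_i(1-ab\bar\lambda_i)\,\Phi\,\widetilde W^+_\mu(x;aq,bq).$$

Put $x=z\delta$, and fix the factors in $\mathbb F$ by setting $B=0$. We obtain

$$\frac{\kappa_\mu(q^2B)}{\kappa_\lambda(B)}=\prod_{i=1}^n(1-Bq^{\mu_i}t^{2-n-i}),\qquad \frac{\tilde\kappa_\lambda(B)}{\tilde\kappa_\mu(q^2B)}=\prod_{i=1}^n(1-Bq^{\lambda_i}t^{1-i}).$$

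The right sides of (21) satisfy the same recursions, because

$$\frac{C^+_\lambda(z)}{C^+_\mu(q^2z)}=\prod_{i=1}^n(1-zq^{\lambda_i}t^{2-n-i}),\qquad \frac{(z)_\lambda}{(q^2z)_\mu}=\prod_{i=1}^n\frac{(1-zt^{1-i})(1-qzt^{1-i})}{1-zq^{\lambda_i}t^{1-i}},$$

$$\frac{(B)_{2\lambda^2}}{(q^2B)_{2\mu^2}}=\prod_{i=1}^{2n}(1-Bt^{1-i})(1-qBt^{1-i}).$$

*Case $\lambda_n=0$.* Let $x'=(x_1,\dots,x_{n-1})$. The branching rule of [LW] gives

$$\mathsf R_\nu(x',a;b)=\sum_{\mu\subseteq\nu}\frac{(ab/t)_\mu}{(ab)_\nu}\,\mathsf P_{\nu/\mu}(a)\,\mathsf R_\mu(x';b).$$

Also $a\,\overline{(v,0)}=(at\bar v,a)$ for $v\in\mathbb N^{n-1}$. The defining properties therefore give

$$W^+_\lambda(x',a;a,b)=\frac{(ab/t)_\lambda}{(ab)_\lambda}W^+_\lambda(x';at,b),\qquad \widetilde W^+_\lambda(x',a;a,b)=\widetilde W^+_\lambda(x';at,b).$$

The parameter $B$ is the same on both sides. Take $z=at^{1-n}$ and $x'=z(t^{n-2},\dots,1)$. Then $(x',a)$ is a permutation of $z\delta$, so (20) applies to both sides. Using (F2) and $(t^{n-1})_\lambda\ne0$, we get

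$$\kappa^{(n)}_\lambda=\kappa_\lambda^{(n-1)},\qquad (Bt^{-n})_\lambda\,\tilde\kappa^{(n)}_\lambda=(Bt^{1-n})_\lambda\,\tilde\kappa^{(n-1)}_\lambda,$$

where superscripts give the number of variables. The right sides of (21) satisfy these relations too. This proves (b).

Finally, $\Theta$ does not change values at $z\delta$. Evaluating (19) there gives $\nu_\lambda=\tilde\kappa_\lambda/\kappa_\lambda$, which is (c). ∎

## 7. The corollaries

*Proof of Corollary 4.* Take $w=0$, $c=b/\gamma$ and $d=b/\beta\gamma$ in (14). Setting $y=d\delta$ in the definition of $Q_{u/v}$ gives $Q_{u/0}=\widetilde W_u(d\delta;c,\gamma a)/e_u$. By Theorem 3(b), with $\lambda=u^+$,

$$\mathcal Q_{u/0}=\omega_\lambda(B)\,\frac{(\beta,\gamma)_\lambda}{(B/\beta,B/\gamma)_\lambda}\,d^{|\lambda|}.$$

Substitution in (14) gives the claim. ∎

*Proof of Corollary 5.* The $\Gamma$-factors in (3) are symmetric in $y$. So it suffices to show that

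$$\Pi=t^{-\binom n2}T^y_{w_0}K_{qt^n},$$

where a superscript names the variables acted on. This is a form of the Mimachi–Noumi identity, and we follow their method.

Let $j=n-i$. Up to a factor symmetric in $x_i,x_{i+1}$ and in $y_j,y_{j+1}$, the kernel $\Pi$ equals $(1-x_iy_j)(1-tx_{i+1}y_{j+1})$. Both $T_i^x$ and $T_j^y$ send $x_iy_j+tx_{i+1}y_{j+1}$ to

$$(t-1)x_iy_j+t(x_iy_{j+1}+x_{i+1}y_j).$$

Hence $T_i^x\Pi=T^y_{n-i}\Pi$.

In $\pi^x\Pi$, the factors involving $z=x_iy_n$ or $z=x_ny_i$ with $i<n$ all have the form $(tz)_\infty/(z)_\infty$. It follows that $\pi^x\Pi$ is invariant under $x\leftrightarrow y$. Hence $\pi^x\Pi=\pi^y\Pi$.

The relations of §3 give

$$T_{n-i}=T_{w_0}T_iT_{w_0}^{-1},\qquad \pi T_1^{-1}\cdots T_{n-1}^{-1}=T_{w_0}Y_1^{-1}T_{w_0}^{-1}.$$

So $K'=t^{\binom n2}(T^y_{w_0})^{-1}\Pi$ satisfies $T_i^xK'=T_i^yK'$ and $Y_1^xK'=Y_1^yK'$. By (6), $Y_i^xK'=Y_i^yK'$ for all $i$. Therefore $K'=\sum_u\alpha_uE_u(x)E_u(y)$ for some scalars $\alpha_u$. Finally, by (8),

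$$K'(x,\delta)=\Pi(x,\delta)=\Gamma(qt^nx)/\Gamma(x)=K_{qt^n}(x,\delta).$$

This gives $\alpha_u=(qt^n)_u/e_u$. ∎

**Recovering Olshanski's identity.** The Hecke symmetrising idempotent sends $E_u$ to $(e_u/e^+_\lambda)E^+_\lambda$, where $\lambda=u^+$. Apply it to (3) in the variables $y$, and put $\gamma=t^n$. By (F2) and Macdonald's Cauchy identity, $K_\gamma$ becomes $\prod_{i,j}(tx_iy_j)_\infty/(x_iy_j)_\infty$. At $a=0$ the result is the finite-variable Cauchy identity of [O, §3], after inverting $q$ and $t$ and rescaling the variables.

## References

- **[BF]** T. H. Baker and P. J. Forrester, *Isomorphisms of type A affine Hecke algebras and multivariable orthogonal polynomials*, arXiv:q-alg/9710036.
- **[BR]** F. J. van de Bult and E. M. Rains, *Limits of multivariate elliptic hypergeometric biorthogonal functions*, arXiv:1110.1458.
- **[C]** I. Cherednik, *Factorizing particles on a half-line and root systems*, Theoret. Math. Phys. 61 (1984).
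- **[K]** F. Knop, *Symmetric and non-symmetric quantum Capelli polynomials*, Comment. Math. Helv. 72 (1997).
- **[LRW]** A. Lascoux, E. M. Rains and S. O. Warnaar, *Nonsymmetric interpolation Macdonald polynomials and $\mathfrak{gl}_n$ basic hypergeometric series*, arXiv:0807.1351.
- **[LW]** A. Lascoux and S. O. Warnaar, *Branching rules for symmetric Macdonald polynomials and $\mathfrak{sl}_n$ basic hypergeometric series*, arXiv:0903.3996.
- **[MN]** K. Mimachi and M. Noumi, *A reproducing kernel for nonsymmetric Macdonald polynomials*, Duke Math. J. 91 (1998).
- **[O]** G. Olshanski, *Interpolation Macdonald polynomials and Cauchy-type identities*, arXiv:1712.08018.
- **[R1]** E. M. Rains, *$BC_n$-symmetric abelian functions*, arXiv:math/0402113.
- **[R2]** E. M. Rains, *Elliptic Littlewood identities*, arXiv:0806.0871.
- **[R3]** E. M. Rains, *Multivariate quadratic transformations and the interpolation kernel*, arXiv:1408.0305.
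- **[S1]** S. Sahi, *Interpolation, integrality, and a generalization of Macdonald's polynomials*, Int. Math. Res. Not. (1996).
- **[S2]** S. Sahi, *The binomial formula for nonsymmetric Macdonald polynomials*, Duke Math. J. 94 (1998).
- **[SS]** S. Sahi and J. Stokman, *Some remarks on non-symmetric interpolation Macdonald polynomials*, arXiv:1901.04852.
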